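\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\w}{\mathbf{w}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Local Statistics for Dimers on Tower Graphs via the Maximum Modulus Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nicoletti's theorem that a random dimer cover of a large tower graph converges locally to the Gibbs measure whose slope is that of the limit shape. The inverse Kasteleyn matrix comes from one partial fraction decomposition, and its limit from dominated convergence. A single argument covers the liquid region, all frozen regions, and the arctic curve, which the original statement excludes.
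\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A \emph{dimer cover} of a graph pairs each vertex with one of its neighbors. The dimer model chooses a cover with probability proportional to the product of its edge weights. On a large piece of a periodic planar bipartite lattice, the height function of the cover concentrates around a deterministic limit shape \cite{CKP,KOS}.

At the lattice scale, one expects to see the translation invariant Gibbs measure whose slope is that of the limit shape. Aggarwal \cite{Agg} proved this for uniform lozenge tilings of general domains. On other lattices, it has been proved for domains with an explicit inverse Kasteleyn matrix. These include doubly periodic Aztec diamonds \cite{BB} and the large class of astroidal zig-zag graphs of Berggren, Borodin and George \cite{BBG}. Both works analyze double contour integrals on the spectral curve, at points off the arctic curve.

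This note concerns the \emph{tower graphs} of Borodin and Ferrari \cite{BF}, for which the result is due to Nicoletti \cite[Theorem 1.1]{Nic}. That proof maps the model to a Schur process, takes the known correlation kernel of that process, and checks that it inverts the Kasteleyn matrix. It then determines the topology of the level lines of an action function through a critical point, and estimates the integral near that point. The liquid region splits into cases, and the frozen region into five more, one of which is written out.

We replace the study of level lines by one observation. Let $f$ be the modulus of the exponential of the action. On each circle $|z|=\rho$, the function $\log f$ is strictly concave in $\cos\arg z$, so its maximum point is unique up to conjugation. As $\rho$ varies, these points trace a curve. Now take the circle on which the maximum is smallest. By construction, \emph{$f$ is at least as large everywhere on the curve as anywhere on this circle}. The curve and the circle are therefore the two contours that we need. We never have to ask where the critical point is, whether it is real, or whether it is degenerate.

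Several ingredients are older. Obtaining a bulk limit as the residue left by two crossing contours is the method of Okounkov and Reshetikhin \cite{OR,Ok}. The set on which a function attains its maximum modulus over concentric circles was studied by Blumenthal \cite{Blu}, and the minimax view of saddle points is classical \cite{dB}. The contribution here is to use that set as the second contour.

\subsection{Main Results and Plan}

Fix edge weights $\alpha,\beta>0$. Let $H_N$ be the height function of the random dimer cover of the size $N$ tower; definitions are in Section \ref{sec:model}. The interior of the rescaled tower is
$$\mathfrak T=\{(x,u): 0<x<1,\ -2x<u<1-x\}.$$
The \emph{limit shape} is
$$h(x,u)=\lim_{N\to\infty}h_N(x,u),\qquad h_N(x,u)=\tfrac1N\,\mathbb E\,H_N(3\floor{Nx}+1,\floor{Nu}).$$
We will see that this limit exists. Since $H_N/N$ is bounded, $h$ agrees with the limit in probability \cite{KOS,BL} that serves as the definition in \cite{Nic}.

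As in \cite{Nic}, the slopes $(s,t)$ are the mean height changes along the lattice translations $(3,-1)$ and $(0,1)$. For $h$, this means $(s,t)=(\partial_xh-\partial_uh,\ \partial_uh)$. Let $\pi_{s,t}$ be the ergodic translation invariant Gibbs measure with these slopes constructed in \cite{KOS}.

\begin{theorem}\label{thm:main}
The limit shape $h$ is continuously differentiable on $\mathfrak T$. Let $(x,u)$ be any point of $\mathfrak T$, and let $(s,t)$ be the slopes of $h$ there. As $N\to\infty$, the random dimer cover, recentered at $(3\floor{Nx},\floor{Nu})$, converges in distribution to $\pi_{s,t}$ on every finite set of edges.
\end{theorem}

This contains \cite[Theorem 1.1]{Nic}, where $(x,u)$ must lie off the arctic curve. The site $(\floor{3Nx},\floor{Nu})$ used there is within distance two of our center, which is chosen so that recentering preserves the lattice.

In Section \ref{sec:inverse} we invert the Kasteleyn matrix. In Section \ref{sec:local} we show that the inverse converges to the kernel of a Gibbs measure, and in Section \ref{sec:shape} we match the slopes of that measure with those of $h$. The only results on dimers that we quote are the determinantal formula for edge probabilities (Theorem \ref{thm:kast}) and the construction of $\pi_{s,t}$ (Theorem \ref{thm:KOS}).

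\section{Inverse Kasteleyn and Partial Fractions}\label{sec:inverse}

\subsection{Dimer Model}\label{sec:model}

We use the coordinates of \cite{Nic}. For $(X,U)\in\mathbb Z^2$, the \emph{square-hexagon lattice} has a white vertex $\w(X,U)$ when $X\equiv0,1$ and a black vertex $\b(X,U)$ when $X\equiv1,2$ modulo $3$. When $X\equiv1$, the black vertex is drawn just to the left of the white one. The edges, and the nonzero entries of the \emph{Kasteleyn matrix} $\K(\b,\w)$, are given by the action of $\K$ on a function $g$ on white vertices:
\begin{equation}\label{eq:K}
(\K g)(X,U)=
\begin{cases}
g(X,U)-g(X-1,U)+\alpha g(X-1,U+1), & X\equiv1,\\
g(X+1,U)+\beta g(X+1,U-1)-g(X-1,U)+g(X-1,U+1), & X\equiv2.
\end{cases}
\end{equation}
The weight of an edge is $|\K(\b,\w)|$. Each square face has one negative edge and each hexagon has two, so Kasteleyn's sign condition holds.

\begin{defn}
The \emph{tower of size $N$} is the subgraph induced by the vertices with
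$$0\le X\le 3N,\qquad -X+\floor{X/3}\le U<N-\floor{X/3}.$$
We write $\K_N$ for the restriction of $\K$ to the tower, and $P_N$ for the dimer measure on it.
\end{defn}

The bounded faces of the tower are faces of the lattice. The matrix $\K_N$ is square, because the columns $X\equiv0$ and the columns $X\equiv2$ each contain $3N(N+1)/2$ vertices in total. The following general result therefore applies.

\begin{theorem}[\cite{Kas,Ken}]\label{thm:kast}
The total weight of all dimer covers is $|\det\K_N|$. If it is nonzero, then for distinct edges $\w_1\b_1,\dots,\w_k\b_k$ the random cover $M$ satisfies
\begin{equation}\label{eq:det}
P_N(\w_1\b_1,\dots,\w_k\b_k\in M)=\prod_{j=1}^k\K(\b_j,\w_j)\cdot\det\big(\K_N^{-1}(\w_j,\b_l)\big)_{j,l=1}^k .
\end{equation}
\end{theorem}

Label by $(X,U)$ the face just above the site $(X,U)$. The negative edges form a dimer cover $M_0$ of the lattice. The \emph{height function} $H$ of a cover $M$ changes by $\1_{e\in M}-\1_{e\in M_0}$ when we cross an edge $e$ with its white end on the right. On the tower we normalize it to vanish along the top boundary. We need only two increments between hexagons, and their translates:
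\begin{equation}\label{eq:height}
H(1,0)-H(1,-1)=\1_{e_0\in M},\qquad
H(4,0)-H(1,0)=\1_{e_\beta\in M}-\1_{e_1\in M}-\1_{e_\alpha\in M},
\end{equation}
where
$$e_0=\w(1,0)\b(1,0),\quad e_1=\w(1,1)\b(2,0),\quad e_\beta=\w(3,0)\b(2,1),\quad e_\alpha=\w(3,1)\b(4,0).$$

\subsection{Inverse Kasteleyn from Partial Fractions}

Define rational functions $\Phi_X(z)$, $X\in\mathbb Z$, by $\Phi_0=(1+\beta z)^N$ and
\begin{equation}\label{eq:Phi}
\Phi_{3k+1}=(1-\alpha/z)\,\Phi_{3k},\qquad
\Phi_{3k+2}=(1-1/z)\,\Phi_{3k+1},\qquad
\Phi_{3k+3}=\frac{\Phi_{3k+2}}{1+\beta z}.
\end{equation}
For a vertex $v$ with coordinates $(X_v,U_v)$, put
$$F_v(z)=z^{-U_v}\,\Phi_{X_v}(z).$$
The ratio $F_\w/F_\b$ does not depend on $N$, and is unchanged when a lattice translation is applied to both vertices.

For $0\le X\le3N$, the function $\Phi_X$ is a Laurent polynomial with lowest exponent $-X+\floor{X/3}$ and highest exponent $N-\floor{X/3}$. These are exactly the bounds that define the tower. So if $\b$ is in the tower, $1/F_\b$ is finite at $0$ and vanishes at $\infty$. Its partial fraction decomposition reads
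$$1/F_\b=A_\b+B_\b,$$
where $A_\b$ is the principal part at $-1/\beta$, and $B_\b$ is the sum of the principal parts at the points of $\{1,\alpha\}$.

\begin{proposition}\label{prop:inv}
The matrix $\K_N$ is invertible, and
\begin{equation}\label{eq:inv}
\K_N^{-1}(\w,\b)=\frac1{2\pi i}\oint_{|z|=r}F_\w(z)\left(B_\b(z)-\frac{\1_{X_\w<X_\b}}{F_\b(z)}\right)\frac{dz}z .
\end{equation}
The integrand is a Laurent polynomial, so $r>0$ is arbitrary.
\end{proposition}

\begin{proof}
Fix $\b$. Let $R_X=B_\b$ for $X\ge X_\b$ and $R_X=-A_\b$ for $X<X_\b$, and put $g_X=\Phi_XR_X$ for $0\le X\le3N$. As $X$ grows, the order of vanishing of $\Phi_X$ is nondecreasing at $1$ and $\alpha$, and nonincreasing at $-1/\beta$. Hence $\Phi_X$ cancels the poles of $R_X$, and $g_X=\sum_Ug(X,U)z^U$ is a Laurent polynomial. Since $R_X$ is finite at $0$ and vanishes at $\infty$, the coefficients $g(X,U)$ vanish outside the tower.

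By \eqref{eq:K} and \eqref{eq:Phi}, the generating functions of $\K g$ on the black columns $3k+1$ and $3k+2$ are
\begin{align*}
g_{3k+1}-(1-\alpha/z)g_{3k}&=\Phi_{3k+1}\,(R_{3k+1}-R_{3k}),\\
(1+\beta z)g_{3k+3}-(1-1/z)g_{3k+1}&=\Phi_{3k+2}\,(R_{3k+3}-R_{3k+1}).
\end{align*}
They vanish except on column $X_\b$, where we get $\Phi_{X_\b}(A_\b+B_\b)=z^{U_\b}$. Thus $\K_Ng=\delta_\b$. The right side of \eqref{eq:inv} is $g(X_\w,U_\w)$.
\end{proof}

Formula \eqref{eq:inv} is the double integral of \cite{OR,BBCCR,Nic} with one integration carried out. For the Aztec diamond, generating functions and direct verification were used in \cite{CY,CJY}.

\section{Local Statistics}\label{sec:local}

\subsection{Gibbs Measures and Complex Coordinate}

On functions satisfying $g(X+3,U)=w\,g(X,U)$ and $g(X,U+1)=z^{-1}g(X,U)$, the operator \eqref{eq:K} acts by the matrix
$$\widehat\K(z,w)=\begin{pmatrix}-(1-\alpha/z)&1\\(1+\beta z)w&-(1-1/z)\end{pmatrix}.$$
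Its rows correspond to $X=1,2$ and its columns to $X=0,1$.

\begin{theorem}[{\cite[Sections 2--4]{KOS}}]\label{thm:KOS}
For $r_1,r_2>0$, define a translation invariant kernel by
$$K^{r_1,r_2}\big(\w(3n+p,U),\b(q,0)\big)=\frac1{(2\pi i)^2}\oint_{|z|=r_1}\oint_{|w|=r_2}\big(\widehat\K(z,w)^{-1}\big)_{pq}\,w^nz^{-U}\,\frac{dw}w\frac{dz}z,$$
where $p\in\{0,1\}$ and $q\in\{1,2\}$. With this kernel in place of $\K_N^{-1}$, formula \eqref{eq:det} gives the edge probabilities of an ergodic translation invariant Gibbs measure. This measure is $\pi_{s,t}$, where $(s,t)$ are its slopes.
\end{theorem}

Let $z_0\notin\{0,1,\alpha,-1/\beta\}$ lie in the closed upper half plane. On the circle $|z|=|z_0|$, let $\chi$ be the indicator of the arc $|\arg z|<\arg z_0$, where $\arg z\in(-\pi,\pi]$. Define
\begin{equation}\label{eq:Kz}
K^{z_0}(\w,\b)=\frac1{2\pi i}\oint_{|z|=|z_0|}\frac{F_\w(z)}{F_\b(z)}\big(\chi(z)-\1_{X_\w<X_\b}\big)\frac{dz}z .
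\end{equation}
The nonzero poles of $F_\w/F_\b$ lie in $\{-1/\beta\}$ if $X_\w\ge X_\b$, and in $\{1,\alpha\}$ otherwise. In both cases they avoid the closed arc that contributes to the integral. The next lemma is the computation of \cite[Section 3.1]{Nic}, in our notation.

\begin{lemma}\label{lem:gibbs}
Let $\omega(z)=\Phi_{X+3}/\Phi_X=(1-1/z)(1-\alpha/z)/(1+\beta z)$. Then $K^{z_0}=K^{r_1,r_2}$ for $r_1=|z_0|$ and $r_2=|\omega(z_0)|$.
\end{lemma}

\begin{proof}
We have
$$\widehat\K^{-1}=\frac1{w-\omega}\begin{pmatrix}\omega\,\Phi_0/\Phi_1&\omega\,\Phi_0/\Phi_2\\ w&\omega\,\Phi_1/\Phi_2\end{pmatrix},
\qquad
\frac1{2\pi i}\oint_{|w|=r_2}\frac{w^j\,dw}{w-\omega}=\omega^j\big(\1_{|\omega|<r_2}-\1_{j<0}\big).$$
So the integral over $w$ in Theorem \ref{thm:KOS}, divided by $2\pi i$, equals
$$z^{-U}\,\frac{\Phi_{3n+p}}{\Phi_q}\big(\1_{|\omega(z)|<r_2}-\1_{3n+p<q}\big).$$
On $|z|=r_1$, the modulus $|\omega(z)|$ is strictly increasing in $|\arg z|$. Hence $\1_{|\omega(z)|<r_2}=\chi(z)$.
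\end{proof}

\subsection{Asymptotics: The Maximum Modulus Curve}

Fix $(x,u)\in\mathfrak T$ and put
$$f(z)=|1+\beta z|^{1-x}\,|z-1|^x\,|z-\alpha|^x\,|z|^{-2x-u},\qquad m(\rho)=\max_{|z|=\rho}f(z).$$
The inequalities defining $\mathfrak T$ say that $f$ vanishes at $-1/\beta$, $1$ and $\alpha$, and tends to infinity at $0$ and at $\infty$.

\begin{lemma}\label{lem:curve}
\leavevmode
\begin{enumerate}
\item There is a continuous function $\psi:(0,\infty)\to[0,\pi]$ such that the maximum of $f$ on $|z|=\rho$ is attained exactly at $\rho e^{\pm i\psi(\rho)}$. It is smooth off a discrete set, and $\psi'(\rho)=O(|\rho-\rho_0|^{-1/2})$ near each point $\rho_0$ of that set.
\item The function $m$ has a unique minimum point $r$. The point
$$z_0(x,u)=re^{i\psi(r)}$$
depends continuously on $(x,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|z|=\rho$, $c=\cos\arg z$ and $a$ is real, then $|z-a|^2=\rho^2-2a\rho c+a^2$. Up to a term independent of $c$, the function $\log f$ is thus a positive combination of
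$$\log(\rho^2-2a\rho c+a^2),\qquad a=-1/\beta,\ 1,\ \alpha.$$
This combination is defined on an open interval of values of $c$ containing $(-1,1)$. The interval is bounded, because $a$ takes both signs. The combination has negative second derivative and tends to $-\infty$ at both ends. So it has a unique maximum point $c(\rho)$, which is real analytic in $(\rho,x)$ by the implicit function theorem. Its maximum over $[-1,1]$ is attained only at the point nearest to $c(\rho)$, and we define $\cos\psi(\rho)$ to be that point.

A zero of $f$ is not a maximum point, so
\begin{equation}\label{eq:sep}
\psi(1)>0,\qquad\psi(\alpha)>0,\qquad\psi(1/\beta)<\pi.
\end{equation}
In particular $1-c(\rho)^2$ is not identically zero, and its zeros are isolated. Away from them, either $\psi$ is locally constant or $\psi'=-c'/\sqrt{1-c^2}$. Near a zero $\rho_0$ of order $n\ge1$, this is $O(|\rho-\rho_0|^{n/2-1})$.

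(2) A minimum exists, since $m$ is continuous and tends to infinity at $0$ and $\infty$. If $r<r'$ were two minimum points, the nonconstant subharmonic function $\log f$ would attain its maximum over $r\le|z|\le r'$ in the interior, which is impossible. Finally, $m$ is jointly continuous in $(\rho,x,u)$, and its growth at $0$ and $\infty$ is locally uniform in $(x,u)$. So its unique minimum point varies continuously, and so does $z_0$.
\end{proof}

Since $f(z_0)=m(r)>0$, the point $z_0$ is not a zero of $f$, and $K^{z_0}$ is defined.

\begin{theorem}\label{thm:limit}
Let $\w_N,\b_N$ be the translates of two fixed vertices $\w,\b$ by $(3\floor{Nx},\floor{Nu})$. Then, with $z_0=z_0(x,u)$,
$$\lim_{N\to\infty}\K_N^{-1}(\w_N,\b_N)=K^{z_0}(\w,\b).$$
\end{theorem}

\begin{proof}
\textbf{Step 1: The contour.} Choose $0<\epsilon<R$ such that $f>f(z_0)$ outside the annulus $\epsilon<|z|<R$. The annulus then contains $z_0$ and the zeros of $f$. Let $\Gamma$ be the closed curve $\rho e^{i\phi}$ obtained by running $(\rho,\phi)$ counterclockwise along the four sides of
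$$\epsilon\le\rho\le R,\qquad-\psi(\rho)\le\phi\le\psi(\rho).$$
It may traverse some real segments in both directions. On the sides $\phi=\pm\psi(\rho)$ we have $f=m(\rho)\ge m(r)$. With the choice of $\epsilon$ and $R$, this gives
\begin{equation}\label{eq:ineq}
f\ge f(z_0)\ \text{ on }\Gamma,\qquad f<f(z_0)\ \text{ on }\{|z|=r\}\setminus\{z_0,\overline{z_0}\}.
\end{equation}
The winding number of $\Gamma$ around a point $z\notin\Gamma$ of the annulus is $1$ if $|\arg z|<\psi(|z|)$, and $0$ otherwise. On $|z|=r$ it is therefore $\chi(z)$. By \eqref{eq:sep}, it is $1$ at the points $1$ and $\alpha$, and $0$ at $-1/\beta$.

\textbf{Step 2: An exact formula for the error.} For large $N$, both vertices lie in the tower. If $|z|=r$, then with finitely many exceptions the residue theorem gives
$$B_{\b_N}(z)=\frac{\chi(z)}{F_{\b_N}(z)}+\frac1{2\pi i}\oint_\Gamma\frac{d\xi}{F_{\b_N}(\xi)\,(z-\xi)}.$$
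Substitute this in \eqref{eq:inv} and use $F_{\w_N}/F_{\b_N}=F_\w/F_\b$. Comparing with \eqref{eq:Kz}, we find
\begin{equation}\label{eq:error}
\K_N^{-1}(\w_N,\b_N)-K^{z_0}(\w,\b)=\frac1{(2\pi i)^2}\oint_{|z|=r}\oint_\Gamma\frac{F_{\w_N}(z)}{F_{\b_N}(\xi)}\,\frac{d\xi\,dz}{z\,(z-\xi)} .
\end{equation}

\textbf{Step 3: Dominated convergence.} Constants $C$ below do not depend on $N$. For $v=\w_N$ or $\b_N$,
$$|F_v(z)|=f(z)^N\,|z|^{p_0}\,|z-1|^{p_1}\,|z-\alpha|^{p_2}\,|1+\beta z|^{p_3},$$
where the real exponents $p_j$ stay bounded as $N$ grows. The compact curve $\Gamma$ avoids $0$ and the zeros of $f$, so $1/|F_{\b_N}|\le Cf(z_0)^{-N}$ on $\Gamma$. The circle may pass through a zero of $f$. To allow for this, fix $n$ with $n\min(x,1-x)\ge\sup|p_j|$. Then $f^n$ absorbs any negative powers, and $|F_{\w_N}|\le Cf^{N-n}$ on the circle. Hence
$$\left|\frac{F_{\w_N}(z)}{F_{\b_N}(\xi)}\right|\le C\left(\frac{f(z)}{f(z_0)}\right)^{N-n}.$$
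By \eqref{eq:ineq}, this is bounded for $N>n$ and tends to $0$ for $z\ne z_0,\overline{z_0}$.

It remains to check that $1/|z-\xi|$ is integrable. For $|\xi|=\rho\in[\epsilon,R]$, the distance $|z-\xi|$ is comparable to $|\rho-r|+|\arg(z/\xi)|$. Integrating over $z$ first, we get
$$\oint_\Gamma\oint_{|z|=r}\frac{|dz|\,|d\xi|}{|z-\xi|}\le C+C\int_\epsilon^R\big(1+\big|\log|\rho-r|\big|\big)\big(1+|\psi'(\rho)|\big)\,d\rho .$$
This is finite by Lemma \ref{lem:curve}(1). So \eqref{eq:error} tends to $0$.
\end{proof}

\section{Limit Shape and Complex Coordinate}\label{sec:shape}

\subsection{From the Complex Coordinate to Slopes}

Let $\theta_0,\theta_1,\theta_\alpha,\theta_\beta\in[0,\pi]$ be the arguments of $z_0$, $z_0-1$, $z_0-\alpha$ and $1+\beta z_0$. For the edges $e_0,e_1,e_\alpha,e_\beta$, the form $\K(\b,\w)(F_\w/F_\b)\,dz/z$ is, respectively,
$$d\log z,\qquad d\log\frac{z-1}z,\qquad d\log\frac{z-\alpha}z,\qquad d\log(1+\beta z).$$
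By \eqref{eq:Kz}, the Gibbs measure with kernel $K^{z_0}$ gives these edges the probabilities
$$\frac{\theta_0}\pi,\qquad\frac{\theta_1-\theta_0}\pi,\qquad\frac{\theta_\alpha-\theta_0}\pi,\qquad\frac{\theta_\beta}\pi.$$
The two increments in \eqref{eq:height} have means $t$ and $s+t$. So the slopes of this measure satisfy
\begin{equation}\label{eq:slopes}
t=\frac{\theta_0}\pi,\qquad s+t=\frac{\theta_\beta+2\theta_0-\theta_1-\theta_\alpha}\pi,
\end{equation}
in agreement with \cite[Section 5.1]{Nic}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $s(x,u)$ and $t(x,u)$ by \eqref{eq:slopes} with $z_0=z_0(x,u)$. They are continuous by Lemma \ref{lem:curve}(2). By \eqref{eq:det}, Theorem \ref{thm:limit} and Lemma \ref{lem:gibbs}, the probability that the recentered cover contains a given finite set of edges converges to its probability under $\pi_{s(x,u),t(x,u)}$. Convergence in distribution follows by inclusion-exclusion.

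It remains to see that $s$ and $t$ are the slopes of $h$. Sum the expectation of the first increment in \eqref{eq:height} down a column, starting from the top boundary. This gives
$$h_N(x,u)=-\int_u^{1-x}P_N\big(e_0+(3\floor{Nx},\floor{Nv})\in M\big)\,dv+O(1/N).$$
The integrand is bounded and tends to $t(x,v)$. Hence $h$ exists and equals $-\int_u^{1-x}t(x,v)\,dv$. Summing the second increment along a row gives, in the same way,
$$h(x',u)-h(x,u)=\int_x^{x'}\big(s(y,u)+t(y,u)\big)\,dy$$
whenever $(x,u),(x',u)\in\mathfrak T$. So $h$ has the continuous partial derivatives $\partial_uh=t$ and $\partial_xh=s+t$.
\end{proof}

\subsection{Identifying $z_0(x,u)$ with the Critical Point}

The proof of Theorem \ref{thm:main} is complete. We end by checking that our $z_0$ is the complex coordinate of \cite{Nic}. That coordinate is defined through the action
$$S(z)=x\log(1-1/z)+x\log(1-\alpha/z)+(1-x)\log(1+\beta z)-u\log z,$$
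whose real part is $\log f$.

\begin{proposition}
The point $z_0(x,u)$ is a critical point of $S$. Any critical point of $S$ in the open upper half plane equals $z_0(x,u)$.
\end{proposition}

\begin{proof}
For $z=e^{\sigma+i\phi}$ we have $zS'(z)=\partial_\sigma\log f-i\,\partial_\phi\log f$. By the three circles theorem for subharmonic functions, $L(\sigma)=\log m(e^\sigma)$ is convex. At the point $z$ with $\phi=\psi(e^\sigma)$, the angular derivative vanishes. The restriction of $\log f$ to the ray through $z$ touches $L$ from below there, so $zS'(z)$ is a subgradient of $L$ at $\sigma$. It depends continuously on $\sigma$, and therefore equals $L'(\sigma)$. Thus $z_0$ is the one critical point on the curve $\phi=\psi(\rho)$.

Conversely, at a critical point with $0<\phi<\pi$, the derivative of $\log f$ in $\cos\phi$ vanishes. By concavity, the point lies on that curve.
\end{proof}

So $z_0$ is nonreal exactly where $S$ has nonreal critical points, which is the liquid region of \cite[Section 3.2]{Nic}. Everywhere else in $\mathfrak T$, including on the arctic curve, the four edge probabilities above are $0$ or $1$. So are those of the other three types of edges, because each vertex is covered once. At all such points the local limit is a single frozen dimer cover.

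\end{document}
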